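\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{\bf Remark}

\title[Kinetic model of chemotaxis]{The sharp growth condition for global existence in a kinetic model of chemotaxis with delocalized turning kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Othmer--Dunbar--Alt model when the turning kernel is controlled by the chemoattractant and its derivatives up to order two, measured at all the points $x\pm v$, $x\pm v'$ simultaneously. We prove global existence for large data in every dimension $d\ge2$. This settles two questions of Bournaveas, Calvez, Guti\'errez and Perthame.

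We then find the exact admissible growth $\Phi$ of the kernel with respect to these derivatives. Within a natural class of functions $\Phi$, global existence holds for all kernels and all data if and only if $\int^\infty dz/\big(\Phi(z)(\log\log z)^2\big)=\infty$. For $\Phi(z)=z\log^\gamma(e+z)$ this means $\gamma<1$.
\end{abstract}

\maketitle

\section{Introduction}

The kinetic model of \cite{Alt,ODA} describes cells which run along straight lines and tumble at a rate influenced by a chemical that they secrete. The cell density $f(t,x,v)$ and the chemical concentration $S(t,x)$ solve
\begin{subequations}\label{sys}
\begin{align}
&\partial_tf+v\cdot\nabla_xf=\int_V\big(T[S]f'-T^*[S]f\big)\,dv',\qquad f(0)=f_0,\label{kin}\\
&\beta S-\Delta S=\rho:=\int_Vf\,dv.
\end{align}
\end{subequations}
Here $T[S](t,x,v,v')$ is the rate of tumbling from $v'$ to $v$, $T^*$ is obtained by exchanging $v$ and $v'$, and $f'=f(t,x,v')$. The set $V\subset\R^d$ is a bounded domain and $d\ge2$. We take $\beta=1$, or $\beta=0$ and $d\ge3$, and $S=G*\rho$ with $G$ the Bessel or Newton kernel. The mass $M=\iint f_0>0$ is conserved.

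Memory effects and protrusions lead to kernels which depend on the signal at $x-v'$ and at $x+v$. For $d=3$, Chalub, Markowich, Perthame and Schmeiser \cite{CMPS} proved global existence when $T\lesssim1+S(x+v)+S(x-v')$. Hwang, Kang and Stevens \cite{HKS} allowed $S$ and $\nabla S$ at one of the two points if $d=3$, and at both if $d=2$. Bournaveas, Calvez, Guti\'errez and Perthame \cite{BCGP} obtained global solutions in three cases:
\begin{itemize}
\item[(i)] $d\ge2$, $\beta=1$ and $T\lesssim1+\sum_{|\alpha|\le2}|\partial^\alpha S(x+v)|$;
\item[(ii)] $d=3$ and $T\lesssim1+S(x+v)+S(x-v')+|\nabla S(x+v)|$;
\item[(iii)] $d=3$, $\beta=1$, $T$ bounded by $S$ and $|\nabla S|$ at $x\pm v$ and $x\pm v'$, and $f_0$ \emph{small} in $L^a$, $3/2\le a\le2$.
\end{itemize}
They asked whether (i) and (ii) can be combined, and whether (iii) holds for large data. Gess, Herr and Niesdroy \cite{GHN} extended (iii) to other dimensions and to stochastic forcing, still for small data. For kernels without delocalization, Bournaveas and Calvez obtained global existence under borderline growth conditions \cite{BC1}, and blow-up in the plane for a kernel proportional to $(v\cdot\nabla S(x))_+$ \cite{BC2}.

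Throughout the paper we write
\[
H=H[S]=\sum_{|\alpha|\le2}|\partial^\alpha S|,\qquad\text{so that }\rho\le H.
\]
The kernel $T[S](t,\cdot)$ depends on $t$ and $S(t)$. We call it \emph{continuous} if $T[G*\rho_n]\to T[G*\rho]$ locally in measure whenever nonnegative $\rho_n$ converge to $\rho$ in $(L^1\cap L^s)((0,t_*)\times\R^d)$ for some $s>1$. A \emph{weak solution} on $[0,t_*]$ is a nonnegative $f\in L^\infty(0,t_*;L^1\cap L^s)$, for some $s>1$, such that $T[S]f'$ is integrable on bounded sets and \eqref{sys} holds in the sense of distributions.

Our first result answers both questions. Its hypothesis on the kernel contains (i), (ii) and (iii).

\begin{theorem}\label{thm1}
Let $d\ge2$ and let $T$ be a continuous kernel with
\begin{equation}\label{hyp1}
0\le T[S](t,x,v,v')\le C_0\Big(1+\sum_{w\in\{\pm v,\pm v'\}}\ \sum_{|\alpha|\le2}|\partial^\alpha S(t,x+w)|\Big).
\end{equation}
For every nonnegative $f_0\in(L^1\cap L^a)(\R^d\times V)$, $1<a\le2$, problem \eqref{sys} has a global weak solution $f\in L^\infty_{loc}([0,\infty);L^1\cap L^a)$ of constant mass. If $a<\frac{2d}{2d-1}$, then $\norm{f(t)}{L^a}\le2e^{Ct}\norm{f_0}{L^a}$, where $C$ depends on $f_0$ only through $M$.
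\end{theorem}

Hypothesis \eqref{hyp1} is critical, since $D^2G$ is homogeneous of degree $-d$ to leading order and just fails to be integrable. Nevertheless it is not the limit. We call $\Phi(z)=z\,\omega(z)$ \emph{admissible} if $\omega:[0,\infty)\to[1,\infty)$ is nondecreasing, locally Lipschitz, and satisfies $\omega(z^2)\le C\omega(z)$.

\begin{theorem}\label{thm2}
Let $d\ge2$, and let $\Phi$ be admissible with
\begin{equation}\label{osg}
\int^\infty\frac{dz}{\Phi(z)(\log\log z)^2}=\infty.
\end{equation}
Then the existence statement of Theorem \ref{thm1} holds for every continuous kernel with
\begin{equation}\label{hyp2}
0\le T[S](t,x,v,v')\le C_0\Big(1+\sum_{w\in\{\pm v,\pm v'\}}\Phi\big(H(t,x+w)\big)\Big).
\end{equation}
\end{theorem}

Condition \eqref{osg} is also necessary, whatever the mass.

\begin{theorem}\label{thm3}
Let $\Phi$ be admissible and suppose that the integral in \eqref{osg} converges. Let $V$ be the unit ball and $M>0$. Let $\varsigma=1$ and $d\ge2$, or $\varsigma=-1$ and $d\ge3$. There exist a continuous kernel with
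\begin{equation}\label{hyp3}
0\le T[S](t,x,v,v')\le\Phi\big(H(t,x+v)\big)+\Phi\big(H(t,x+\varsigma v')\big),
\end{equation}
a nonnegative $f_0\in C_c^\infty(\R^d\times V)$ of mass $M$, and $t^*<\infty$ such that \eqref{sys} has a unique weak solution on $[0,t]$ for each $t<t^*$, and
\[
\liminf_{t\uparrow t^*}\int_{|x|<r}\rho(t,x)\,dx\ge\frac M2\qquad\text{for every }r>0.
\]
In particular there is no global weak solution.
\end{theorem}

For $\Phi(z)=z\log^\gamma(e+z)$, $\gamma\ge0$, global existence therefore holds in the whole class \eqref{hyp2} exactly when $\gamma<1$. The growth $z\log z$ permits collapse although it satisfies the usual Osgood condition, whereas $z\log z/\log\log z$ does not permit it.

\section{Strichartz and maximal estimates}

We collect here the linear estimates. We write $\norm{\cdot}{p}$ for the $L^p$ norm in $x$ or in $(x,v)$, and $p'$ for the conjugate exponent.

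\begin{proposition}[Strichartz estimate, \cite{CP}]\label{str}
If $d<p'<\infty$, $a'=2p'$ and $r=2p'/d$, then
\[
\Big\|\int g(x-tv,v)\,dv\Big\|_{L^r_tL^p_x}\le C(d,p)\norm ga.
\]
\end{proposition}

We denote by $p_0$, $a_0$ the exponents with $p_0'=2d$, $a_0'=4d$, for which $r=4$.

The map $\rho\mapsto D^2S$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$ \cite{Stein}, and $G,\nabla G\in L^1+L^\infty$. Hence
\begin{equation}\label{CZ}
H\le CM+h,\qquad\norm hp\le Cp'\norm\rho p\quad(1<p\le4).
\end{equation}
If $\Phi$ is admissible, there is $N$ such that $\omega(z)\le C\omega(X)(\log z/\log X)^N$ for $z\ge X\ge e$. It follows that, for $X\ge e$ and $\eps\ge N/\log X$,
\begin{equation}\label{Phi}
\omega(X)\le C(\log X)^N,\qquad\Phi(z)\le C\omega(X)\big(z+X^{-\eps}z^{1+\eps}\big)\quad(z\ge0).
\end{equation}

The next estimate is the main new tool. As noted in \cite{BC1}, the dispersion method discards the loss term. That term is used in \cite{BC1} for symmetric kernels, and in the entropy estimates of \cite{CMPS} for the diffusion limit. Here we use it to exchange the roles of $v$ and $v'$, and then to control the supremum of $f$ along characteristics. Such suprema are familiar from the Boltzmann equation near vacuum \cite{IS}.

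\begin{proposition}[Maximal estimate]\label{max}
Let $1<a\le2$. Let $f\ge0$ be a bounded solution of \eqref{kin} on $I=[t_0,t_1]$, with bounded support and with a bounded kernel satisfying
\[
0\le T(t,x,v,v')\le A(t,x,v)+A(t,x,v').
\]
Set
\[
g(x,v)=\sup_{t\in I}f(t,x+tv,v),\qquad E_a(I)=\norm{f(t_0)}a+3\int_I\norm{A\rho}{L^a_{x,v}}dt.
\]
Then $f(t,x,v)\le g(x-tv,v)$ on $I$, and
\begin{equation}\label{maxest}
\sup_I\norm{f(t)}a\le E_a(I),\qquad\norm ga^a+\int_I\iiint T(f')^a\le4a'E_a(I)^a.
\end{equation}
\end{proposition}

\begin{proof}
Exchanging $v$ and $v'$ in the loss term gives
\[
\frac1a\frac d{dt}\norm fa^a=\iiint Tf'\big(f^{a-1}-(f')^{a-1}\big).
\]
Let $\kappa=1-2^{1-a}\ge(a-1)/2$. By considering the cases $f'>2f$ and $f'\le2f$ we find
\[
f'\big(f^{a-1}-(f')^{a-1}\big)+\kappa(f')^a\le f'f^{a-1}\one_{f'\le2f}\le\min\big\{f'f^{a-1},\,2f(f')^{a-1}\big\},
\]
where the last step uses $a\le2$. We pair the first entry of the minimum with $A(t,x,v)$ and the second with $A(t,x,v')$. With $D=\iiint T(f')^a$, this yields
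\[
\frac1a\frac d{dt}\norm fa^a+\kappa D\le3\iint A\rho f^{a-1}\le3\norm{A\rho}a\norm fa^{a-1}.
\]
Thus $\norm{f(t)}a\le E_a([t_0,t])$, and then $\norm{f(t_1)}a^a+a\kappa\int_ID\le E_a(I)^a$.

Let $\lambda=\int_VT^*dv'$. Along a characteristic, $\frac d{dt}f^a\ge-a\lambda f^a$. Therefore
\[
g(x,v)^a\le f(t_1,x+t_1v,v)^a+a\int_I(\lambda f^a)(t,x+tv,v)\,dt.
\]
Since $\iint\lambda f^a=D$, we get $\norm ga^a\le E_a(I)^a/\kappa$. Finally $1/\kappa\le2a'$.
\end{proof}

Under \eqref{hyp2}, the bound \eqref{CZ} allows us to take
\[
A=C\big(1+\Phi(2h(t,x+v))+\Phi(2h(t,x-v))\big).
\]
Integrating first in $v$, we obtain
\begin{equation}\label{Arho}
\norm{A\rho}{L^a_{x,v}}\le C\big(1+\norm{\Phi(2h)}a\big)\norm\rho a.
\end{equation}
Delocalization is used only at this point.

\section{Global existence for arbitrarily large data}

In this section we prove Theorems \ref{thm1} and \ref{thm2}. We first derive a priori estimates for solutions which are bounded, have bounded support, and have a bounded kernel. The constants do not depend on these qualitative bounds. We then construct the solutions.

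\begin{proof}[Proof of Theorem \ref{thm1}]
Existence is the case $\Phi(z)=z$ of Theorem \ref{thm2}. We prove the exponential bound, which passes to the limit in the construction given there. Let $a'>2d$, $p'=a'/2$ and $r=a'/d$. By \eqref{Arho}, \eqref{CZ} and interpolation,
\[
\norm{A\rho}a\le C\norm\rho a+C\norm\rho a^2\le C\norm fa+CM\norm\rho p.
\]
Propositions \ref{str} and \ref{max} give $\norm\rho{L^r(I;L^p)}\le C\norm ga\le CE_a(I)$. Hence
\[
E_a(I)\le\norm{f(t_0)}a+C\big(|I|+|I|^{1-1/r}\big)E_a(I).
\]
So $E_a(I)\le2\norm{f(t_0)}a$ whenever $|I|$ is smaller than a constant independent of $\norm{f(t_0)}a$, and we iterate.
\end{proof}

To reach \eqref{osg} we let the exponent decrease to $1$ as the solution grows. For $q>1$ set
\[
\ell_q(t)=\frac1{q-1}\log\Big(\frac1M\iint f^q\Big),\qquad\text{that is, }\norm{f(t)}q=M^{1/q}e^{\ell_q(t)/q'}.
\]
By Jensen's inequality for the probability density $f/M$, $\ell_q$ is nondecreasing in $q$.

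\begin{lemma}\label{step}
Assume \eqref{hyp2} with $\Phi$ admissible. There are $L_0,c_0>0$ with the following property. If $L\ge L_0$, $q'=\log L$, $\ell_q(t_0)\le L$ and
\[
|I|\le\tau:=\frac{c_0}{\omega(e^L)\log L},
\]
then $E_q(I)\le2M^{1/q}e^{L/q'}$. In particular $\ell_q\le L+\log L$ on $I$.
\end{lemma}

\begin{proof}
Write $X=e^L$ and $m=q'=\log L$. Constants will be independent of $L$ and $c_0\le1$. By continuity in $t_1$ we may assume $E_q(I)\le3M^{1/q}X^{1/m}$. Then \eqref{maxest} gives
\[
\sup_I\iint f^q\le CX^{q-1},\qquad\iint g^q\le CmX^{q-1}.
\]
We claim that
\begin{equation}\label{claim}
\norm\rho{L^r(I;L^p)}\le CX^{1/(2p')}\qquad\text{for }\tfrac34m\le p'\le m,\quad r=2p'/d.
\end{equation}
Let $F_k=Xe^{km}$. Let $\rho_0$ be the velocity integral of $f\one_{f\le F_0}$, and for $k\ge1$ let $\rho_k$ be that of $f\one_{F_{k-1}<f\le F_k}$. Since $m(q-1)\ge1$, Chebyshev's inequality gives $\norm{\rho_k(t)}1\le Ce^{-k}$. Moreover $q\le a_0$ for large $L$, so Proposition \ref{str} gives
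\[
\norm{\rho_k}{L^4(I;L^{p_0})}\le C\norm{\min(g,F_k)}{a_0}\le C\Big(F_k^{a_0-q}\iint g^q\Big)^{1/a_0}\le CmF_k^{1/(4d)}.
\]
By H\"older's inequality with $\theta=2d/p'$,
\[
\norm{\rho_k}{L^r(I;L^p)}\le Cm^\theta X^{1/(2p')}\exp\Big(-k\Big(1-\theta-\frac m{2p'}\Big)\Big).
\]
For large $L$ we have $\theta\le1/6$ and $m^\theta\le C$, while $m/(2p')\le2/3$. Summing over $k$ proves \eqref{claim}.

Now take $\eps=1/(4m)$ and $p=q(1+\eps)$. Then $\frac45m\le p'\le m$ and $(1+\eps)/p'=\eps+1/m$. For $s=p,q$ put $Y_s(t)=X^{-1/(2s')}\norm{\rho(t)}s$. From \eqref{Phi} and \eqref{CZ},
\[
\norm{\Phi(2h)}q\le Cm\,\omega(X)\big(\norm\rho q+X^{-\eps}\norm\rho p^{1+\eps}\big)\le Cm\,\omega(X)X^{1/(2m)}\big(Y_q+Y_p^{1+\eps}\big).
\]
Together with \eqref{Arho} and $\norm\rho q\le C\norm fq\le CX^{1/m}$, this gives
\[
\norm{A\rho}q\le Cm\,\omega(X)X^{1/m}\big(1+Y_q^3+Y_p^3\big).
\]
In \eqref{claim} we have $3/r\le2d/m\le1/2$, so the integral of the last bracket over $I$ is at most $C\tau^{1-2d/m}$. Since $\omega(X)\le Ce^{Nm}$,
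\[
m\,\omega(X)\,\tau^{1-2d/m}=c_0^{1-2d/m}\big(m\,\omega(X)\big)^{2d/m}\le Cc_0^{1/2}.
\]
Thus $E_q(I)\le M^{1/q}X^{1/m}(1+Cc_0^{1/2})$, and it remains to choose $c_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: a bound with some exponent.} Choose $L_1\ge L_0$ with $L_1\ge\ell_a(0)$ and $\log L_1\ge a'$. Set $L_{n+1}=L_n+\log L_n$ and $q_n'=\log L_n$. By monotonicity of $\ell_q$, Lemma \ref{step} applies with $(L_n,q_n)$ on consecutive intervals $I_n$ of lengths
\[
|I_n|=\frac{c_0(L_{n+1}-L_n)}{\omega(e^{L_n})\log^2L_n}\ge c_0\int_{L_n}^{L_{n+1}}\frac{dL}{\omega(e^L)\log^2L}.
\]
By \eqref{osg}, these intervals cover $[0,\infty)$. On each of them $\norm g{q_n}$ is bounded.

\emph{Step 2: return to the exponent $a$.} Suppose that $f$ is bounded in $L^a$ at the left endpoint of $I_n$, and that $g$ is bounded in $L^q$ with $q_n\le q<a$. Then $\rho$ is bounded in $L^4(I_n;L^{q^+})$, where
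\[
q^+=\frac q{2-q}\ \text{ if }q\le a_0,\qquad q^+=\frac{qp_0}{a_0}\ \text{ if }q>a_0.
\]
The first case is Proposition \ref{str}. For the second, apply it to $g^{q/a_0}$ and use Jensen's inequality on $V$.

Let $\tilde q=\min(a,\sqrt{qq^+})$. Using \eqref{Arho}, \eqref{CZ} and \eqref{Phi} with a small fixed $\eps$, we get $\norm{A\rho}{\tilde q}\le C(1+\norm\rho{q^+})^3$. So $E_{\tilde q}(I_n)$ and $\norm g{\tilde q}$ are bounded. As $q^+/q$ stays away from $1$, finitely many repetitions bound $E_a(I_n)$. By induction on $n$ and \eqref{maxest}, for each $t_*<\infty$,
\begin{equation}\label{apriori}
\sup_{[0,t_*]}\norm{f(t)}a^a+\int_0^{t_*}\iiint T(f')^a\le C(t_*,M,\norm{f_0}a).
\end{equation}

\emph{Step 3: construction.} We use the averaging lemma of \cite{GLPS}: if $f_n$ and $(\partial_t+v\cdot\nabla_x)f_n$ are bounded in $L^s_{loc}$, $1<s<\infty$, then the $\rho_n$ are relatively compact in $L^s_{loc}$.

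Replace $T[S]$ by $\min(T[S],n)$, which still satisfies \eqref{hyp2}. Replace $f_0$ by $\min(f_0,n)\one_{|x|\le n}$, normalized to have mass $M$. Given $\bar\rho$, solve the linear equation \eqref{kin} on $(0,n)$ with kernel $\min(T[G*\bar\rho],n)$. The resulting $\rho$ has a supremum and a support bounded independently of $\bar\rho$. On the corresponding closed convex subset of $L^2((0,n)\times\R^d)$, the map $\bar\rho\mapsto\rho$ is continuous by continuity of $T$, and compact by the averaging lemma. Schauder's theorem gives a solution $f_n$, with kernel $T_n$, which satisfies \eqref{apriori}.

Fix $q\in(1,a)$. By \eqref{CZ} and \eqref{Phi}, $T_n$ is bounded in $L^q$ on bounded sets. The factorization $T_nf_n'=(T_n(f_n')^a)^{1/a}\,T_n^{1/a'}$ shows that $T_nf_n'$ is bounded in $L^s$ on bounded sets, where
\[
\frac1s=\frac1a+\frac1{qa'}<1.
\]
We apply the averaging lemma, and use the finite speed of propagation for tightness. Along a subsequence, $f_n\rightharpoonup f$ and $\rho_n\to\rho$ in $(L^1\cap L^q)((0,t_*)\times\R^d)$ for every $t_*$. Hence $T_n\to T[S]$ locally in measure.

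Along a further subsequence, Egorov's theorem shows that on a bounded set this convergence is uniform and bounded outside a subset of arbitrarily small measure. The weak $L^s$ limit of $T_nf_n'$ is therefore $T[S]f'$. This identifies both the gain and the loss term, and $f$ is the required solution.
\end{proof}

\begin{remark}
The proof uses $H$ only through \eqref{CZ}. One may for instance add the Hardy--Littlewood maximal function of $\rho$ to $H$. One may also measure the signal at finitely many points $x+\eps_jv$, $x+\eps_jv'$ with $\eps_j\neq0$.
\end{remark}

\section{Collapse beyond the critical growth}

In this section we prove Theorem \ref{thm3}. The idea is as follows. Most cells form a core of radius $\delta_n$, around which $H\gtrsim|y|^{-d}$. About $\log n$ dyadic shells of this field are usable, so cells can acquire a precise velocity within a time $1/(\omega\log n)$. They are then launched towards the centre and stopped on arrival. Stopping requires a large field at the point which they sense, and this is supplied by light clouds of cells, called beacons. A successful cycle reduces the radius by a power of $n$. These two gains correspond to the two factors $\log\log z$ in \eqref{osg}.

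\subsection*{Parameters}
Let $\kappa=1/(30d)$ and $\nu=(1-\varsigma)/2$, so that $d-\nu\ge2$. We shall choose a small $\eps\le1/2$, then a large integer $m$, and finally a large $n_0$. Constants $c,C$ are independent of these choices. Put $\eta=\kappa/m$ and
\[
\delta_n=(n!)^{-\eta},\quad K_n=n^\kappa,\quad\omega_n=\omega(1/\delta_n),\quad\tau_n=\frac1{\omega_n\log n},\quad J_n=\lceil\log^2n\rceil.
\]
With $L_n=\log(1/\delta_n)$ we have, for large $n$,
\[
\tau_n\le\frac4\eta\int_{L_{n-1}}^{L_n}\frac{dL}{\omega(e^L)\log^2L}.
\]
So $\sum\tau_n<\infty$, and $n\tau_n\to0$ because $\tau_n$ decreases. For $n\ge n_0$ we may therefore assume
\begin{equation}\label{tau}
n^{-C}\le\tau_n\le1/n,\qquad\tau_n\le\tau_j\le C\tau_n\quad(n/2\le j\le n),
\end{equation}
and, for $n-J_n-m\le j\le n$,
\begin{equation}\label{delta}
K_n/2\le\delta_{j-m}/\delta_j\le K_n,\qquad\delta_{j+m+1}\ge2\delta_jK_n^{-2},\qquad\delta_{j-1}\ge40\delta_j.
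\end{equation}
We also use that $n^k\delta_{n-J_n}\le\delta_n^{3/4}$ for each fixed $k$ and large $n$.

Set $t_{n_0}=0$, $t_{n+1}=t_n+4\tau_n$ and $t^*=\lim t_n<\infty$. We call $[t_n,t_{n+1})$ \emph{cycle $n$}, and within it we write $K=K_n$, $\tau=\tau_n$.

\subsection*{The cells and their rules}
For $n\ge n_0$ and $n-J_n\le j\le n$, choose a set $\mathcal N_{n,j}\subset B(0,7\delta_j/\tau_n)$ of at most $CK_n^{3d}$ points, such that every point of this ball is within $\delta_j/(\tau_nK_n^3)$ of $\mathcal N_{n,j}$.

To each triple $(n,j,b)$ with $b\in\mathcal N_{n,j}$ we assign a family of cells of mass $Mn^{-3/2}$, called a \emph{beacon}. Its \emph{target} is $z=b$ if $\varsigma=1$, and $z=0$ if $\varsigma=-1$. Its \emph{release cycle} is $k=j-m$. Since $3d\kappa<1/2$, the beacons have total mass at most $\eps M/3$ for large $n_0$. The remaining mass forms the \emph{core}, whose target is $z=0$.

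Finitely many beacons have $k<n_0$. Their cells never tumble. We give them smooth compactly supported initial densities, with velocities so small that up to time $t^*$ their spatial density on $B(b,2\delta_jK_n^4)$ is at least $cMn^{-3/2}(\delta_jK_n^4)^{-d}$. Every other family starts from a multiple of one fixed smooth bump, translated so as to be supported in $|x-z|+|v|\le\delta_{n_0}$. The sum $f_0$ belongs to $C_c^\infty$.

These other cells are initially \emph{active}. The \emph{lag} of an active cell at time $t_n$ is the least $i\ge0$ such that
\[
|x-z|+\tau_n|v|\le\delta_{n-i}.
\]
If $i>J_n$, the cell is \emph{abandoned} and never tumbles again. Otherwise set $j=n-i$ and $\sigma=\delta_j$. During cycle $n$ the cell performs, in order, at most the following three tumbles. We give their rate densities in the new velocity $v$, the current velocity being $v'$. The constant $c_1$ is fixed in Lemma \ref{launch}.

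\begin{itemize}
\item[(R1)] During $[t_n,t_n+\tau]$, the rate density is
\[
\Phi\big(\min\{H(t,x+v),\,c_1|x+v|^{-d}\}\big)\,\one_{\sigma K^2\le|x+v|\le\sigma K^3}.
\]
\item[(R2)] During $[t_n+\tau,t_n+2\tau]$, if (R1) has occurred, it is
\[
\min\big\{\Phi(H(t,x+\varsigma v')),\,1/(\tau|W|)\big\}\,\one_W(v).
\]
Here $W=B(\varsigma(b-x),\sigma K^4)$, and $b$ is a point of $\mathcal N_{n,j}$ nearest to $x+\varsigma(z-x)/\tau$, chosen measurably.
\item[(R3)] After (R2) and until $t_{n+1}$, with $W_0=B(0,\sigma/(\tau K^3))$, it is
\[
\min\big\{\Phi(H(t,x+\varsigma v')),\,K^3/(\tau|W_0|)\big\}\,\one_{W_0}(v)\,\one_{|x-z|\le\sigma/K^2}.
\]
\end{itemize}
There is one exception. In its release cycle, a cell of the beacon $(n,j,b)$ follows (R1) and (R2) with $W$ replaced by
\[
W_{n,j,b}=\big\{v:\ \operatorname{dist}\big(v,[0,(b-z)/\tau_n]\big)<\delta_jK_n^5/\tau_n\big\},
\]
and it never tumbles afterwards.

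By \eqref{tau} and \eqref{delta}, $\delta_l/\tau_l$ decreases for $l\ge n_0$, and a beacon with $k\ge n_0$ has $|b|\le7\delta_j/\tau_n\le\delta_k/\tau_k$. So every active cell has $|z|\le\sigma/\tau$. Consequently, until (R2) or the time $t_n+2\tau$, whichever comes first,
\begin{equation}\label{before}
|v|\le2\sigma/\tau,\qquad|x-z|\le5\sigma.
\end{equation}
In particular $|x+\varsigma(z-x)/\tau|\le7\sigma/\tau$. Since $K^7\tau\le1$, an ordinary tumble (R2) at $x$ produces a velocity with
\begin{equation}\label{aim}
|v-(z-x)/\tau|\le2\sigma/(\tau K^3),\qquad|x+\varsigma v-b|\le\sigma K^4.
\end{equation}
Thus, outside release cycles, $|v|\le6\sigma/\tau$ and
\begin{equation}\label{sure}
|x-z|+\tau|v|\le40\sigma\qquad\text{throughout the cycle}.
\end{equation}
All the velocities which occur lie in $V$ if $n_0$ is large.

\subsection*{The self-consistent solution}
Label a cell by its family, its status, its current $j$, and its number of tumbles in the current cycle. For given $H$, the labelled densities $f_\alpha$ solve a countable linear system of transport equations with kernels $T_\alpha$, with a measurable relabelling at the times $t_n$. They are the laws of the jump processes just described, weighted by mass. These laws are absolutely continuous, so null sets play no role below.

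On $[0,t]$, $t<t^*$, the $T_\alpha$ are uniformly bounded, and uniformly Lipschitz in $H(t,x+v)$ and $H(t,x+\varsigma v')$. Hence $f=\sum f_\alpha$ has a supremum and a support bounded independently of $H$. For two fields $H,\tilde H$, the function $u=\sum|f_\alpha-\tilde f_\alpha|$ satisfies
\begin{equation}\label{lip}
\norm{u(t)}2\le C_t\int_0^t\big(\norm{u(s)}2+\|(H-\tilde H)(s)\|_{L^2(B)}\big)ds
\end{equation}
for a fixed ball $B$. For densities with a common bounded support we also have
\[
\|H[G*\rho]-H[G*\tilde\rho]\|_{L^2(B)}\le C\norm{\rho-\tilde\rho}2.
\]
Picard iteration therefore gives a solution on $[0,t^*)$ with $H=H[G*\rho]$.

We now remove the labels, as in the Markovian projection of \cite{Gy}. Put $T_0=\sum_\alpha T_\alpha f_\alpha'/f'$, with $T_0=0$ where $f'=0$ or $t\ge t^*$. Regard $T_0$ as a fixed function of $(t,x,v,v')$ and define, for arbitrary $S$,
\[
T[S]=\min\big\{T_0,\ \Phi(H[S](t,x+v))+\Phi(H[S](t,x+\varsigma v'))\big\}.
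\]
This kernel is continuous and satisfies \eqref{hyp3}. It equals $T_0$ on our solution, so $f$ solves \eqref{sys}.

Any weak solution on $[0,t]$, $t<t^*$, has a bounded kernel. By Duhamel's formula it is bounded and has bounded support. Since $T[S]$ is Lipschitz in $H$, the estimate \eqref{lip} shows that it equals $f$. It remains to prove that $f$ concentrates.

\subsection*{One cycle}
We say that cycle $n$ is \emph{good} if, at all its times, the mass outside $B(0,40K\delta_n)$ is at most $\eps M$.

\begin{lemma}\label{launch}
One can choose $c_1,\eps,p_1>0$, independently of $m$ and $n_0$, so that the following holds. In a good cycle, an active cell for which $|W|\ge|B(0,\sigma K^4)|$ performs (R1) and (R2) with probability at least $p_1$, conditionally on its state at $t_n$.
\end{lemma}

\begin{proof}
Split $\rho$ into its parts inside and outside $B(0,40K\delta_n)$. For small $y$ we have $|D^2G(y)|\ge c|y|^{-d}$ and $|D^3G(y)|\le C|y|^{-d-1}$. So on the shell
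\[
\Sigma=\{\sigma K^2/2\le|y|\le2\sigma K^3\},
\]
the Hessian generated by the inner part has size at least $2c_1|y|^{-d}$, with $c_1=cM$.

Let $\Gamma_t=\{y\in\Sigma:H(t,y)<c_1|y|^{-d}\}$ and $d\mu=|y|^{-d}dy$. We apply the weak $(1,1)$ inequality to the outer part on each dyadic shell and obtain
\begin{equation}\label{bad}
\mu(\Gamma_t)\le C\eps\log K.
\end{equation}
On $\Sigma$ we have $\omega_n\le\omega(c_1|y|^{-d})\le C\omega_n$. The total rate of (R1) is thus at most $C\omega_n\log K\le C/\tau$. Hence the joint law of the time $s$ of (R1) and of $y=x+v$ is at least
\[
c\,\omega_n\one_{y\notin\Gamma_s}\,ds\,d\mu(y)\qquad\text{on }[t_n,t_n+\tau]\times\Sigma_0,\quad\Sigma_0=\{\sigma K^2\le|y|\le\sigma K^3\}.
\]
The position $x_s$ at time $s$ is determined by the state at $t_n$. At time $t=s+\theta$, before (R2), the cell senses the point
\[
y_t=(\varsigma+\theta)y+(1-\varsigma-\theta)x_s.
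\]
The last term is $O(\sigma)$, by \eqref{before} and the bound on $z$ (recall that $z=0$ if $\varsigma=-1$). So $y\mapsto y_t$ maps $\Sigma_0$ into $\Sigma$ and distorts $\mu$ by a bounded factor. By \eqref{bad}, if $\eps$ is small,
\[
\mu\{y\in\Sigma_0:\ y\notin\Gamma_s,\ y_t\notin\Gamma_t\}\ge c\log K\qquad\text{for a.e. }s,t.
\]
If $y_t\notin\Gamma_t$, then $\Phi(H(t,y_t))\ge c\,\omega_n(\sigma K^3)^{-d}\ge1/(\tau|W|)$, because $K^d\gg\log n$. The total rate of (R2) then equals $1/\tau$, and it never exceeds this value. Integrating in $s$, $t$ and $y$, the probability is at least $c\,\omega_n\tau\log K=c\kappa$.
\end{proof}

\begin{lemma}\label{stop}
Suppose that cycle $n$ is good and that, during this cycle,
\begin{equation}\label{beacon}
\rho\ge\rho_{n,j}:=cMn^{-3/2}\tau^\nu K^{-6d}\delta_j^{-d}\qquad\text{on }B(b,2\delta_jK^4)
\end{equation}
for all $n-J_n\le j\le n$ and $b\in\mathcal N_{n,j}$. Consider an active cell of lag $i\le J_n$ which is not in its release cycle. Its lag at $t_{n+1}$ is at most $i+2$, and it is at most $(i-m)_+$ with conditional probability at least $p:=p_1/2$.
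\end{lemma}

\begin{proof}
The first assertion follows from \eqref{sure} and \eqref{delta}. Suppose that (R2) occurs at $x$ with new velocity $v$. For flight times $\theta\in[\tau,\tau+\tau/K^3]$, which end before $t_{n+1}$, \eqref{before} and \eqref{aim} give
\[
|x+\theta v-z|\le9\sigma/K^3\le\sigma/K^2,\qquad x+\theta v+\varsigma v\in B(b,2\sigma K^4).
\]
At the sensed point $H\ge\rho\ge\rho_{n,j}\ge1/\delta_n$, so $\Phi(H)\ge\omega_n\rho_{n,j}$. Furthermore
\[
\frac{K^3/(\tau|W_0|)}{\omega_n\rho_{n,j}}\le CK^{9d+3}\tau^{d-\nu}n^{3/2}\log n\le1,
\]
because $\tau^{d-\nu}\le n^{-2}$ and $(9d+3)\kappa<1/2$. So the total rate of (R3) is $K^3/\tau$ during a time $\tau/K^3$, and (R3) occurs with probability at least $1-1/e$. If it does, then at time $t_{n+1}$
\[
|x-z|+\tau|v|\le\sigma/K^2+5\sigma/K^3\le\delta_{j+m+1},
\]
by \eqref{delta}. Together with Lemma \ref{launch}, this proves the second assertion.
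\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $m\ge2$ so large that
\[
(1-p)e^{2/\sqrt m}+pe^{-\sqrt m}\le1-p/2,\qquad2e^{-\sqrt m}\le\eps/3.
\]
Then choose $n_0$ large enough for all the previous requirements, and so that $J_{n_0}\ge m$ and $\sum_{n\ge n_0}2e^{-J_n/\sqrt m}\le\eps/3$.

Let $Z_n=e^{i/\sqrt m}$ for a cell of lag $i$ at $t_n$, and let $Z_n=0$ if the cell was abandoned in an earlier cycle. We prove by induction on $n$ that
\begin{equation}\label{ind}
\mathbb E Z_n\le2\quad\text{in the core and in each beacon with release cycle }k\ge n.
\end{equation}
This is true for $n=n_0$, when all lags vanish. Assume that it holds up to $n$.

Let $n_0\le l\le n$. By Markov's inequality, in each family concerned by \eqref{ind} at time $t_l$, a fraction at least $1-2\eps/3$ of the cells is active with lag at most $m$. For the core, \eqref{sure} and \eqref{delta} confine these cells to $B(0,40K_l\delta_l)$ during cycle $l$. So all cycles up to $n$ are good.

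Next we check \eqref{beacon}. It holds by construction for the beacons with $k<n_0$. Consider a beacon $(n,j,b)$ with $k=j-m\ge n_0$, and write $\sigma=\delta_j$. At least half of its cells enter cycle $k$ active, with a scale $\sigma'\le\delta_{k-m}\le\sigma K^2$. The set $W_{n,j,b}$ contains a ball of radius $\sigma K^5/\tau\ge\sigma'K_k^4$. By Lemma \ref{launch}, a fraction at least $p_1/2$ of the beacon is therefore released from points $x_0$ with $|x_0-z|\le5\sigma K^2$.

Given the time and the point of release, the new velocity is uniformly distributed in $W_{n,j,b}$, and
\[
|W_{n,j,b}|\le C\tau^{-\nu}(\sigma K^5/\tau)^d.
\]
During cycle $n$, the time $\theta$ elapsed since release satisfies
\[
\tau\le\theta\le C(J_n+m+1)\tau\le K\tau.
\]
For every $y\in B(b,2\sigma K^4)$, the velocity $(y-x_0)/\theta$ is within $3\sigma K^4/\tau$ of $(b-z)/\theta$, and so it belongs to $W_{n,j,b}$. Hence
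\[
\rho(t,y)\ge\frac{p_1Mn^{-3/2}}{2(K\tau)^d|W_{n,j,b}|},
\]
which gives \eqref{beacon}.

Lemma \ref{stop} now applies in cycle $n$. In the core, and in each beacon with $k\ge n+1$, it yields
\[
\mathbb EZ_{n+1}\le\big((1-p)e^{2/\sqrt m}+pe^{-\sqrt m}\big)\mathbb EZ_n+p\le2.
\]
This completes the induction. All cycles are thus good: throughout cycle $n$, the ball $B(0,40K_n\delta_n)$ contains a mass at least $(1-\eps)M\ge M/2$. Since $K_n\delta_n\to0$, the concentration follows. It is incompatible with a bound in $L^\infty(0,t^*;L^s)$ for any $s>1$, so no global weak solution exists.
\end{proof}

\section*{Conclusions and perspectives}

Measuring the signal both before and after tumbling is no obstacle to global existence, in any dimension and up to second derivatives. For the class \eqref{hyp2}, the admissible growth is described exactly by \eqref{osg}. We mention three questions which are not settled here.

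First, the kernel of Theorem \ref{thm3} is designed for the purpose and depends explicitly on $t$ and $x$. It shows that no weaker growth condition suffices, but it is not a biological model. We do not know the exact threshold for autonomous kernels, for kernels involving $x+v$ alone, or for the particular pair $x+v$, $x-v'$ when $d=2$.

Second, Theorems \ref{thm1} and \ref{thm2} do not assert uniqueness, which would require more than continuity of the kernel.

Finally, the small data results of \cite{BCGP,GHN} also cover kernels without delocalization. Estimate \eqref{Arho} fails for these, and the blow-up in \cite{BC2} shows that their large data theory is different.

\begin{thebibliography}{99}
\bibitem{Alt} W. Alt, \emph{Biased random walk models for chemotaxis and related diffusion approximations}, J. Math. Biol. 9 (1980), 147--177.
\bibitem{BC1} N. Bournaveas, V. Calvez, \emph{Global existence for the kinetic chemotaxis model without pointwise memory effects, and including internal variables}, Kinet. Relat. Models 1 (2008), 29--48.
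\bibitem{BC2} N. Bournaveas, V. Calvez, \emph{Critical mass phenomenon for a chemotaxis kinetic model with spherically symmetric initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1871--1895.
\bibitem{BCGP} N. Bournaveas, V. Calvez, S. Guti\'errez, B. Perthame, \emph{Global existence for a kinetic model of chemotaxis via dispersion and Strichartz estimates}, Comm. Partial Differential Equations 33 (2008), 79--95; arXiv:0709.4171.
\bibitem{CP} F. Castella, B. Perthame, \emph{Estimations de Strichartz pour les \'equations de transport cin\'etique}, C. R. Acad. Sci. Paris S\'er. I 322 (1996), 535--540.
\bibitem{CMPS} F. Chalub, P. Markowich, B. Perthame, C. Schmeiser, \emph{Kinetic models for chemotaxis and their drift-diffusion limits}, Monatsh. Math. 142 (2004), 123--141.
\bibitem{GHN} B. Gess, S. Herr, A. Niesdroy, \emph{Existence of martingale solutions to a stochastic kinetic model of chemotaxis}, arXiv:2504.00450.
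\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
\bibitem{Gy} I. Gy\"ongy, \emph{Mimicking the one-dimensional marginal distributions of processes having an It\^o differential}, Probab. Theory Related Fields 71 (1986), 501--516.
\bibitem{HKS} H. J. Hwang, K. Kang, A. Stevens, \emph{Global solutions of nonlinear transport equations for chemosensitive movement}, SIAM J. Math. Anal. 36 (2005), 1177--1199.
\bibitem{IS} R. Illner, M. Shinbrot, \emph{The Boltzmann equation: global existence for a rare gas in an infinite vacuum}, Comm. Math. Phys. 95 (1984), 217--226.
\bibitem{ODA} H. G. Othmer, S. R. Dunbar, W. Alt, \emph{Models of dispersal in biological systems}, J. Math. Biol. 26 (1988), 263--298.
\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
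\end{thebibliography}

\end{document}
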